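# Online weighted matching with a sample: a proof by deleting the heaviest edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaplan, Naori and Raz proved that the greedy-based algorithm for online weighted bipartite matching, with sampling probability $p$, has competitive ratio exactly $p(1-p)/(1+p)$, whatever the arrival order after the sample. We give a one-page proof by induction on the number of edges. Deleting the heaviest edge yields a recurrence for the algorithm's value, and this recurrence gives both the guarantee and its tightness. The same induction gives their ratio $p(1-p)$ for adversarial order with a sample, and their ratio $3/2-\sqrt2$ for edge arrivals.

## 1. The theorem and its history

Let $G=(L,R,E)$ be a finite bipartite graph with weights $w:E\to\mathbb R_{\ge0}$. Let $\mathrm{OPT}(G)$ be the maximum weight of a matching. Order the edges by nonincreasing weight, breaking ties in a fixed way; subgraphs inherit this order. *Greedy* scans the edges in order and takes each edge that is disjoint from those already taken.

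Fix $p\in[0,1]$ and put
$$q=1-p,\qquad c=\frac{pq}{1+p}.$$

**The algorithm** ([KP]; Algorithm 1 of [KNR]). A sample $S\subseteq L$ contains each vertex independently with probability $p$. Sampled vertices are observed but never matched. The other vertices of $L$ then arrive one at a time. When $u$ arrives, run Greedy on $G[S\cup\{u\}\cup R]$. The edge at $u$ in the result, if there is one, is the *candidate* of $u$. Accept it if its right endpoint is still unmatched. Let $\mathrm{ALG}$ be the total accepted weight.

In the random-order model, $S$ consists of the first $\mathrm{Bin}(|L|,p)$ arrivals, which gives exactly this distribution.

**Theorem 1** (Kaplan, Naori and Raz [KNR, Theorems 2.6 and 2.8]).

1. *For every $G$, $\mathbb E[\mathrm{ALG}]\ge c\cdot\mathrm{OPT}(G)$, even if the arrival order is chosen by an adversary who knows $S$.*
2. *There is a sequence of graphs on which $\mathbb E[\mathrm{ALG}]/\mathrm{OPT}\to c$, however the arrival order after the sample is chosen.*

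The best choice is $p=\sqrt2-1$, which gives $c=3-2\sqrt2\approx1/5.83$.

### Previous results

Korula and Pál [KP] proved the ratio $1/8$ for random order. Their analysis also gives $1/13.5$ for arbitrary order after the sample. Caramanis et al. [C+] used a related method to obtain single-sample prophet inequalities with ratios $1/8$ for vertex arrivals and $1/16$ for edge arrivals. Recently, Xu [X] studied a variant with a fixed sample size under random arrivals.

The only previous proof of Theorem 1 that I know is that of [KNR]. It has three parts.

- A random colouring process on a directed line graph is shown to simulate the runs of Greedy. An analysis of its "active" nodes and "qualifying" edges compares the algorithm with Greedy on the sample (Lemmas 2.2–2.4).
- Greedy on the sample is compared with $\mathrm{OPT}$, using an optimized splitting of edge weights, four events, and a coupling of two conditional distributions (Lemma 2.5). The authors remark that the primal–dual method of [DJK] can replace this part.
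- Tightness is proved with a graph that has three classes of left vertices, and Chernoff bounds (Appendix A.1).

### What is new

The contribution is the proof; the ratios are those of [KNR]. One recurrence, equation (3) below, replaces all three parts. It conditions on a single coin and compares the algorithm directly with $\mathrm{OPT}$. There is no auxiliary process, intermediate benchmark, weight splitting, duality or concentration bound.

Some ingredients have precedents. Deleting the heaviest edge is the textbook way to show that Greedy is a $1/2$-approximation. Passing to the lightest candidate at each right vertex is from [KNR]. Inequality (2) is an inductive counterpart of an observation in [KP, KNR]: the next edge considered at a right vertex is sampled with probability $p$. Our tight example is the triangular graph of [KVV], which [KNR] use for their offline Lemma 2.5. We show that it is already tight for the online algorithm.

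Section 2 is the complete proof of Theorem 1 and uses no outside result. Section 3 treats the other models.

## 2. Proof of Theorem 1

Write $G-x$ for $G$ with all edges at $x$ deleted. We keep $x$ as an isolated vertex, so the same sample $S$ serves for all subgraphs.

Let $C(G)$ be the set of candidates. It depends on $S$ but not on the arrival order. Let $W(G)$ be the sum, over right vertices, of the weight of the lightest candidate at that vertex, counting $0$ if there is none. The algorithm accepts exactly one candidate at each right vertex that has any. So $\mathrm{ALG}\ge W(G)$ for every order, with equality if all weights are $1$. Define
$$f(G)=\mathbb E[W(G)],\qquad z_s(G)=\Pr[\text{no edge of }C(G)\text{ meets }s]\quad(s\in R).$$

### The recurrence

Let $e=ur$ be the first (heaviest) edge of $G$, with $u\in L$. Then
$$
C(G)=\begin{cases}
C(G-u-r)&\text{if }u\in S,\\
C(G-u)\cup\{e\}&\text{if }u\notin S.
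\end{cases}\tag{1}
$$
Indeed, if $u\in S$, every run of Greedy starts by taking $e$ and continues as in $G-u-r$. If $u\notin S$, the run for $u$ takes $e$, and no other run involves $u$.

Since $u$ is isolated in $G-u-r$ and in $G-u$, the candidate sets of these graphs are independent of whether $u\in S$.

We claim that
$$z_s(G)\ge p\qquad\text{for every }G\text{ and every }s\in R.\tag{2}$$
Use induction on the number of edges. With no edges, $z_s(G)=1$. If $s=r$, then by (1) no candidate meets $s$ when $u\in S$, which has probability $p$. If $s\ne r$, then (1) gives $z_s(G)=p\,z_s(G-u-r)+q\,z_s(G-u)\ge p$.

Adding $e$ to $C(G-u)$ raises $W$ by $w(e)$ if $r$ had no candidate. Otherwise it leaves $W$ unchanged, because $e$ is heaviest. Taking expectations in (1) therefore gives
$$\boxed{\,f(G)=p\,f(G-u-r)+q\,f(G-u)+q\,z_r(G-u)\,w(e).\,}\tag{3}$$

### The guarantee

We prove $f(G)\ge c\cdot\mathrm{OPT}(G)$ by induction on the number of edges. With no edges, both sides are $0$. Deleting the edges at one vertex lowers $\mathrm{OPT}$ by at most $w(e)$. So (2), (3) and the induction hypothesis give
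$$
\begin{aligned}
f(G)&\ge pc\,\bigl(\mathrm{OPT}(G)-2w(e)\bigr)+qc\,\bigl(\mathrm{OPT}(G)-w(e)\bigr)+pq\,w(e)\\
&=c\cdot\mathrm{OPT}(G)+\bigl(pq-c(1+p)\bigr)w(e)\\
&=c\cdot\mathrm{OPT}(G).
\end{aligned}
$$
This proves part 1.

### Tightness

Let $T_n$ have vertices $u_1,\dots,u_n$ and $r_1,\dots,r_n$, and a unit-weight edge $u_ir_j$ whenever $i+j\le n+1$. Order the edges lexicographically by $(i,j)$. The edges with $i+j=n+1$ form a perfect matching, so $\mathrm{OPT}(T_n)=n$. For every arrival order, $\mathbb E[\mathrm{ALG}]$ equals $f_n:=f(T_n)$.

Let $n\ge2$. The first edge of $T_n$ is $u_1r_1$. Apart from isolated vertices, $T_n-u_1$ is a copy of $T_{n-1}$ and $T_n-u_1-r_1$ is a copy of $T_{n-2}$, with the same edge orders. The first edge of $T_n-u_1$ is $u_2r_1$, so by (1), $r_1$ has no candidate in that graph exactly when $u_2\in S$. Thus (3) reads
$$f_n=p\,f_{n-2}+q\,f_{n-1}+pq,\qquad f_0=0,\quad f_1=q.$$
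The sequence $cn+1$ satisfies the same recurrence and is at least $f_n$ for $n=0,1$. Hence $f_n\le cn+1$ for all $n$. Together with part 1,
$$c\le \frac{\mathbb E[\mathrm{ALG}]}{\mathrm{OPT}(T_n)}\le c+\frac1n .$$

The example does not depend on tie-breaking. Choose instead weights in $[1,1+1/n]$ that strictly decrease along the edge order. The candidates stay the same, and the ratio is at most $(1+1/n)(c+1/n)$. This proves part 2. $\qquad\blacksquare$

The constant now has a direct explanation. In expectation, each deletion earns the algorithm at least $p(1-p)\,w(e)$ and costs the optimum at most $(1+p)\,w(e)$. On $T_n$ with $n\ge2$, both estimates are equalities.

## 3. The other models

Nothing in this section is needed for Theorem 1. We show that the other headline guarantees of [KNR] also have short proofs.

### Adversarial order with a sample

In the AOS$p$ model, the sample $S$ is given in advance. The benchmark is $b(G)=\mathbb E[\mathrm{OPT}(G-S)]$, where $G-S$ omits all edges at sampled vertices.

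**Proposition 2** (cf. [KNR, Theorems 3.1 and 3.2]). *For every $p\in[0,1)$ and every arrival order, $\mathbb E[\mathrm{ALG}]\ge pq\,b(G)$. The constant $pq$ is tight for this algorithm.*

*Proof.* Let $e=ur$ be the first edge. If $u\in S$, the edges at $u$ are already absent from $G-S$. So each branch of (1) lowers $\mathrm{OPT}(G-S)$ by at most $w(e)$, and
$$b(G)\le p\,b(G-u-r)+q\,b(G-u)+w(e).$$
Multiply by $pq$ and compare with (3), using (2). Induction gives $f(G)\ge pq\,b(G)$.

For tightness, take the complete bipartite graph on $u_1,\dots,u_n$ and $r_1,\dots,r_{2n}$, ordered lexicographically. Let $m=\lfloor pn\rfloor$. Attach $n$ new leaves to each of $r_1,\dots,r_m$, and put their edges last. All weights are $1$; ties can be removed as before. Match each unsampled $u_i$ to $r_{n+i}$, and each $r_j$ with $j\le m$ to an unsampled leaf if it has one. This shows
$$b(G)\ge qn+m(1-p^n)=n-O(1).$$

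The candidate of an unsampled $u_i$ goes to $r_{k+1}$, where $k=|S\cap\{u_1,\dots,u_{i-1}\}|$. So each maximal run of consecutive unsampled $u_i$ contributes at most $1$ to $\mathrm{ALG}$. The expected number of runs is $q+(n-1)pq$.

A leaf at $r_j$ has a candidate only if $j>B$, where $B=|S\cap\{u_1,\dots,u_n\}|$. So the leaves contribute at most $\mathbb E|pn-B|\le\sqrt{\operatorname{Var}B}\le\sqrt n$ in expectation. Altogether, $\mathbb E[\mathrm{ALG}]\le pqn+1+\sqrt n$. $\blacksquare$

For $p>1/2$ one can retain the ratio $1/4$, as in [KNR]. Keep each sampled vertex independently with probability $q/p$, and discard the other sampled vertices. Conditioned on the discarded set, this is the case $p=1/2$ on the remaining graph.

### Single-sample prophet inequalities

Suppose each $u\in L$ has two random vectors of edge weights. The vector $s_u$ is shown in advance, and the true vector $w_u$ is shown on arrival. Assume that the pairs $(s_u,w_u)$ are independent across vertices, and that $s_u$ and $w_u$ have the same distribution. This includes both the single-sample model and the two-faced model of [KNR].

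We use the reduction of [AKW], in the batched form of [KNR]. Draw $S$ independently of the weights. Run the algorithm with weights $s_u$ for $u\in S$ and $w_u$ for $u\notin S$, rejecting the arrivals in $S$.

For every value of $S$, these hybrid weights have the distribution of the true weights. They are therefore independent of $S$. Conditioning on them and applying Theorem 1 with $p=\sqrt2-1$ gives
$$\mathbb E[\mathrm{ALG}]\ge(3-2\sqrt2)\,\mathbb E[\mathrm{OPT}].$$

### Edge arrivals in general graphs

Now let $G$ be any weighted graph, and let $S$ contain each *edge* independently with probability $p$. An arriving edge $a\notin S$ is a candidate if Greedy on $S\cup\{a\}$ takes it. A candidate is accepted if both its endpoints are unmatched.

**Proposition 3** (cf. [KNR, Theorem 5.8]). *For $p\ge1/2$ and every arrival order,*
$$\mathbb E[\mathrm{ALG}]\ge\frac{q(2p-1)}{2p}\,\mathrm{OPT}(G).$$
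*At $p=1/\sqrt2$ the ratio is $3/2-\sqrt2\approx1/11.66$.*

*Proof.* Let $\mu(C)$ be the least weight of a maximal matching in an edge set $C$. The output is a maximal matching in the candidate set $C(G)$, so it suffices to bound $g(G)=\mathbb E[\mu(C(G))]$.

Let $e=uv$ be the first edge, and let $C'=C(G-e)$. As in (1), $C(G)=C(G-u-v)$ if $e\in S$, and $C(G)=C'\cup\{e\}$ otherwise. The induction for (2) applies with both $u$ and $v$ in the role of $r$. So in every graph, each vertex meets no candidate with probability at least $p$. If $k$ is the number of endpoints of $e$ that meet $C'$, then $\mathbb E[k]\le2q$.

We claim that
$$\mu(C'\cup\{e\})\ge\mu(C')+(1-k)\,w(e).$$
Let $M$ be a maximal matching in $C'\cup\{e\}$. If $e\notin M$, then $M$ is maximal in $C'$ and $k\ge1$. If $e\in M$, extend $M\setminus\{e\}$ to a maximal matching in $C'$. Each added edge must meet $u$ or $v$, so at most $k$ edges are added, each of weight at most $w(e)$. In both cases $w(M)\ge\mu(C')+(1-k)w(e)$, which proves the claim. Taking expectations,
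$$g(G)\ge p\,g(G-u-v)+q\,g(G-e)+q(2p-1)\,w(e).$$

Fix an optimal matching. If it contains $e$, it loses $w(e)$ in each branch. Otherwise it loses at most $2w(e)$ in the first branch and nothing in the second. Since $2p\ge1$, in both cases
$$\mathrm{OPT}(G)\le p\,\mathrm{OPT}(G-u-v)+q\,\mathrm{OPT}(G-e)+2p\,w(e).$$
Multiply this by $q(2p-1)/(2p)$ and compare with the inequality for $g$. Induction on the number of edges completes the proof. $\blacksquare$

The single-sample reduction applies with edges in place of left vertices, so the ratio $3/2-\sqrt2$ carries over to those models.

Proposition 3 recovers the best edge-arrival ratio of [KNR]. We do not reprove their further edge-arrival bounds (for smaller $p$ and for the AOS$p$ model), or their impossibility results for arbitrary algorithms.
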